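\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sC}{\mathcal C}
\newcommand{\fD}{\mathfrak D}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs of valuative independence and theta reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
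Cheung, Magee, Mandel and Muller showed that the theta functions of a cluster variety are valuatively independent, and that $\val_n(\vartheta_m)=\val_m(\vartheta^\vee_n)$ when both sides are finite. We give short proofs of both statements. Independence holds because an exponent reached by two broken lines is the midpoint of two other exponents. Reciprocity comes from the time inversion $\gamma(s)\mapsto s\gamma(1/s)$, which exchanges the endpoint of a broken line with its initial exponent. For chiral dual pairs this removes the finiteness hypothesis, as those authors expected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Valuative independence and theta reciprocity}
A cluster variety $U$ is glued from algebraic tori. Fix one of them, with character lattice $M$ and cocharacter lattice $N$. Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach to each $m\in M$ a \emph{theta function} $\vartheta_m$. On the chosen torus it is a possibly infinite series in monomials $x^{m'}y^q$, where the $y$'s are coefficient variables. For $n\in N$, the \emph{valuation} $\val_n$ of such a series is the infimum of $m'\cdot n$ over its terms. On a mirror $U^\vee$ the two lattices trade places, so $n$ labels a theta function $\vartheta_n^\vee$ and $m$ labels a valuation.

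We work with the cluster varieties defined by the seed data of \cite{CMMM}. These data, their matrices $D$ and $B^\bullet$, and their three kinds of mirror are recalled in \S\ref{sec:seed}.

\begin{thm}\label{thm:main}
Let $U$ be the cluster variety of a skew-symmetrizable seed datum.
\begin{enumerate}
\item (Valuative independence) Every formal linear combination of theta functions satisfies
\[
\val_n\Big(\sum_m c_m\vartheta_m\Big)=\inf_{c_m\neq0}\val_n(\vartheta_m),
\]
provided that the infimum is finite.
\item (Theta reciprocity) If $U^\vee$ is the chiral dual of $U$, then for all $m$ and $n$,
\[
\val_n(\vartheta_m)=\val_m(\vartheta_n^\vee)\qquad\text{in }\Q\cup\{-\infty\}.
\]
If $D$ and $B^\bullet$ are integral, the same holds for the chiral-Langlands dual and the Langlands dual, provided that the left side is finite.
\end{enumerate}
\end{thm}

With both sides of (2) assumed finite, this is the main theorem of Cheung, Magee, Mandel and Muller \cite[Thm.~1.1]{CMMM}, which addresses \cite[Conj.~9.8 and Rmk.~9.11]{GHKK}. Whether finiteness can be dropped is left open in \cite[\S5.6.2]{CMMM}. As pointed out there, dropping it has a consequence: all theta functions of $U$ have finitely many $x$-exponents if and only if the same is true for the chiral dual. Like \cite{CMMM}, we prove (1) for positive scattering diagrams in general and for all real valuations (Theorem~\ref{thm:VIT}).

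\subsection{The two arguments}
For (1) we must rule out cancellation among extremal terms. Suppose that two broken lines merge at a wall. They arrive with different exponents $u_1,u_2$ and leave with the same exponent $u=u_1+w_1=u_2+w_2$. Exchanging the bends gives exponents $u_1+w_2$ and $u_2+w_1$, whose midpoint is $u$. A short computation shows that the exponent of a broken line, once it is a midpoint, remains one across every later wall. So an extremal term comes from a single broken line and cannot cancel.

For (2), parametrize a broken line $\gamma(s)$, $s\geq0$, backwards from its endpoint. The inversion $\gamma(s)\mapsto s\gamma(1/s)$ turns a segment $a+sb$ into $b+sa$, so it exchanges the endpoint with the initial exponent. Since walls are cones, the new path bends on the same walls, and after clearing denominators it is again a broken line. By skew-symmetry, the old line contributes to one side of (2) exactly what the new line contributes to the other.

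We use three published results, all of which are also used in \cite{CMMM}: uniqueness of consistent completions, the wall-crossing rule for theta functions, and positivity of cluster scattering diagrams (Theorems~\ref{thm:unique}, \ref{thm:CPS} and \ref{thm:GHKK}). No result of \cite{CMMM} is assumed.

\subsection{Related work}
The proof of (1) in \cite[\S3]{CMMM} introduces rational broken lines, compares them with ordinary ones by means of structure constants, and deforms them to show that minimizing ones are ``taut''. This settles generic valuations, and the others follow by continuity. The proof of (2) in \cite[\S\S4--5]{CMMM} reduces to seed data with an invertible $\Lambda$-structure, characterizes two kinds of tautness, and proves by cases that tropical theta functions are constant along taut lines, with control on the order. None of these steps is needed here.

Several ingredients below are due to others. The plan of showing that an extremal term determines its broken line, by tracing backwards, is from \cite[Thms.~3.7 and 3.15]{CMMM}; the surface case goes back to Mandel \cite{Man}. Lemma~\ref{lem:pullback} is a form of \cite[Thms.~4.9 and 4.11]{CMMM}, and Lemma~\ref{lem:base} is a finite-order form of the result of \cite[\S5.4]{CMMM}. Lemma~\ref{lem:index} extends the comparison of $\vartheta_{ku}$ with $\vartheta_u^k$ in \cite[Lem.~2.9]{CMMM}. The unfolding in \S\ref{sub:Langlands} is that of \cite[Prop.~4.19]{CMMM}.

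The intercepts $a$ of the segments $a+sb$ occur in \cite[\S5.2]{CMMM}, where they serve to transport a valuation. The closest precedent we know for the inversion is the work of Cheung, Magee and N\'ajera Ch\'avez \cite{CMN}, who use the conical shape of walls to convert pairs of broken lines into broken line segments and back. Identity \eqref{eq:momentum} is a version of the conservation of angular momentum in \cite[Lem.~5.3]{CGMMRSW}. To our knowledge, the midpoint argument and the proof of reciprocity by inversion are new.

Recent work treats related statements in other settings. Blum and Liu \cite{BL} prove that valuatively independent bases exist for very general log Calabi--Yau varieties. Fei \cite{Fei2} proves valuative independence for Keel--Yu theta functions, and a reciprocity law, for certain smooth affine varieties arising from Laurent phenomenon algebras. These results do not cover the formal theta functions of Theorem~\ref{thm:main}. The analogue of reciprocity for generic bases is studied through tropical $F$-polynomials in \cite{Fei1}, and Theorem~\ref{thm:F} is phrased in that style.

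\subsection{Outline of the paper}
We fix notation in \S\ref{sec:background} and prove valuative independence in \S\ref{sec:VIT}. In \S\ref{sec:seed} we express the theta functions of a seed datum and of its chiral dual through a single diagram in $\R^r$. Reciprocity is proved in \S\ref{sec:TR}.

\section{Scattering diagrams, broken lines, and valuations}\label{sec:background}

\subsection{Scattering diagrams}
Let $M$ and $N$ be dual lattices. Let $\sC$ be a submonoid of a lattice, with a homomorphism $\deg:\sC\to\N$ that vanishes only on units. Such a homomorphism exists whenever $\sC$ is finitely generated. For cluster varieties, $\sC=\N^r$ and $\deg$ is the sum of the coordinates. For $u=(m,q)\in M\oplus\sC$ and $n\in N$, write $z^u=x^my^q$, $\deg u=\deg q$ and $u\cdot n=m\cdot n$.

Let $\widehat A$ be the ring of series $H=\sum c_uz^u$, $c_u\in\C$, with finitely many terms in each degree. The \textbf{exponents} of $H$ are the elements of $\supp H=\{u:c_u\neq0\}$. To work \textbf{to order $K$} is to discard terms of degree greater than $K$. A series is \textbf{positive} if its coefficients lie in $\N$. For positive series,
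\[
\supp(H+H')=\supp H\cup\supp H',\qquad \supp(HH')=\supp H+\supp H'.
\]

A \textbf{wall} $(W,f,n)$ consists of a nonzero $n\in N$, a rational polyhedral cone $W\subset M_\R$ spanning $n^\perp$, and a series $f\in\widehat A$. The terms of $f-1$ must have positive degree, and their $x$-exponents must lie on one ray in $n^\perp$. The wall is \textbf{outgoing} if $W$ contains none of these $x$-exponents. Crossing the wall from the side $n>0$ acts on $\widehat A$ by the automorphism $z^u\mapsto z^uf^{u\cdot n}$, and crossing it the other way acts by the inverse.

A \textbf{scattering diagram} $\fD$ is a collection of walls of which only finitely many are nontrivial to any given order. It is \textbf{positive} if all its functions $f$ are. Composing the crossings along a general path gives the \textbf{path-ordered product}. Diagrams with the same path-ordered products are \textbf{equivalent}, and $\fD$ is \textbf{consistent} if these products depend only on the endpoints.

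\begin{thm}[\cite{GS,KS,GHKK}]\label{thm:unique}
Given finitely many walls supported on whole hyperplanes, there is up to equivalence at most one consistent diagram obtained by adding outgoing walls to them.
\end{thm}

Suppose that a path crosses a rational hyperplane at a point lying on no other rational hyperplane. Let $n$ be the primitive normal that is positive on the side from which the path comes. The walls through that point together act by
\begin{equation}\label{eq:cross}
z^u\longmapsto z^uf^{u\cdot n},
\end{equation}
where $f$ is a product of positive powers of their functions. In particular, $f$ has constant term $1$ and its exponents are orthogonal to $n$.

\subsection{Broken lines and theta functions}
Call a point of $M_\R$ \textbf{generic} if it lies on no rational hyperplane. Let $p$ be generic and $u\in M\oplus\sC$. A \textbf{broken line with ends $(u,p)$} is a continuous path $\Gamma:(-\infty,0]\to M_\R$ with $\Gamma(0)=p$, together with an exponent $u_t\in M\oplus\sC$ that changes finitely often, subject to the following rules.
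\begin{itemize}
\item For $t\ll0$ we have $u_t=u$.
\item The velocity $\Gamma'(t)$ is minus the $M$-component of $u_t$.
\item The exponent changes only at a crossing \eqref{eq:cross}, and then from $u'$ to $u'+w$ with $w\in\supp f^{u'\cdot n}$. Note that $u'\cdot n>0$ here. We call $w$ the \textbf{bend}.
\end{itemize}
Let $u_\Gamma$ be the final exponent, and let $c_\Gamma$ be the product over all bends of the coefficient of $z^w$ in $f^{u'\cdot n}$.

General position is automatic. A segment with rational direction that meets a rational subspace of codimension two lies in a rational hyperplane. By induction backwards from $p$, no segment of $\Gamma$ lies in a rational hyperplane, so $\Gamma$ misses all such subspaces. Thus $\Gamma$ meets walls only in their relative interiors, and $\Gamma(t)$ is generic for all but countably many $t$.

The \textbf{theta function} $\vartheta_{u,p}\in\widehat A$ is the sum of $c_\Gamma z^{u_\Gamma}$ over the broken lines with ends $(u,p)$. It depends only on the equivalence class of $\fD$, and the unbent line contributes the term $z^u$. We write $\vartheta_m$ for $\vartheta_{(m,0)}$, so that $\vartheta_{(m,q)}=y^q\vartheta_m$.

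\begin{thm}[{\cite[\S4]{CPS}, cf.~\cite[Thm.~3.5]{GHKK}}]\label{thm:CPS}
If $\fD$ is consistent and $p,p'$ are generic, the path-ordered product from $p$ to $p'$ takes $\vartheta_{u,p}$ to $\vartheta_{u,p'}$.
\end{thm}

A \textbf{universally positive} function $G$ is a family of positive series $G_p$, one for each generic $p$, related to each other by the path-ordered products. If $\fD$ is consistent and positive, Theorem~\ref{thm:CPS} shows that sums and products of theta functions are universally positive.

\subsection{Valuations}
For a real linear function $v$ on $M\oplus\sC^{\mathrm{gp}}$ and $H\in\widehat A$, put
\[
\val_v(H)=\inf_{u\in\supp H}u\cdot v\ \in\R\cup\{\pm\infty\}.
\]
We regard $n\in N_\R$ as a linear function vanishing on $\sC$.

\section{Midpoints and valuative independence}\label{sec:VIT}

In this section $\fD$ is any consistent positive scattering diagram. We call $u$ a \textbf{midpoint} of a series $H$ if $2u=a+b$ for two distinct exponents $a,b$ of $H$.

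\subsection{Midpoints persist along broken lines}

\begin{lem}\label{lem:persist}
Let $G$ be universally positive, let $\Gamma$ be a broken line, and let $s<t$ be times with $\Gamma(s)$ and $\Gamma(t)$ generic.
\begin{enumerate}
\item If $u_s$ is an exponent of $G_{\Gamma(s)}$, then $u_t$ is an exponent of $G_{\Gamma(t)}$.
\item If $u_s$ is a midpoint of $G_{\Gamma(s)}$, then $u_t$ is a midpoint of $G_{\Gamma(t)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Work to order $2\deg u_t$. Only finitely many walls matter, so we may assume that there is a single crossing \eqref{eq:cross} between $s$ and $t$. Then $u_t=u_s+w$, where $k=u_s\cdot n>0$ and $w\in\supp f^k$ may be zero. Call $u\cdot n$ the height of $u$, and let $H_j$ and $H_j'$ be the parts of height $j$ in $G_{\Gamma(s)}$ and $G_{\Gamma(t)}$. These series are positive, and
\begin{equation}\label{eq:height}
H_j'=H_jf^j\qquad(j\in\Z).
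\end{equation}
Taking $j=k$ proves (1).

For (2), let $2u_s=a+b$, where $a\neq b$ are exponents of heights $i$ and $j$. Then $i+j=2k$. If $i=j=k$, then $a+w$ and $b+w$ are distinct exponents of $H_k'$ with sum $2u_t$. If $i\neq j$, we use
\[
H_i'H_j'=H_iH_j\,(f^k)^2.
\]
Every factor on the right is positive, so $a+b+2w=2u_t$ is an exponent of $H_i'H_j'$. It is therefore the sum of an exponent of $H_i'$ and an exponent of $H_j'$. These are distinct because their heights differ.
\end{proof}

\subsection{Extremal terms come from a single broken line}

\begin{thm}\label{thm:single}
Let $I\subset M\oplus\sC$ have finitely many elements of each degree, and put $G=\sum_{u\in I}\vartheta_u$. Let $p$ be generic, and let $e$ be an exponent of $G_p$ that is not a midpoint of $G_p$.
\begin{enumerate}
\item Exactly one broken line $\Gamma$ with initial exponent in $I$ and endpoint $p$ has $u_\Gamma=e$.
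\item If every function of $\fD$ is a binomial $1+z^w$, then $c_\Gamma=1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that there are two, and follow them backwards from $p$. They coincide up to a crossing \eqref{eq:cross} that they enter with exponents $u_1\neq u_2$ and leave with a common exponent
\[
u=u_1+w_1=u_2+w_2,\qquad w_1,w_2\in\supp f^k,\quad k=u\cdot n>0.
\]
To order $2\deg u$, the family $G$ has a single value $H$ at nearby generic points before the crossing, and a single value $H'$ after it. Stopping the two lines early shows that $u_1$ and $u_2$ are exponents of $H$. Both have height $k$, so by \eqref{eq:height}, $u_1+w_2$ and $u_2+w_1$ are exponents of $H'$. Their sum is $2u$ and their difference is $2(u_1-u_2)\neq0$. Hence $u$ is a midpoint of $H'$. By Lemma~\ref{lem:persist}(2), $e$ is a midpoint of $G_p$, a contradiction.

(2) If $c_\Gamma>1$, then some bend $w$ has coefficient greater than $1$ in a product $f^k=\prod_j(1+z^{w_j})$. So $w=\sum_{j\in J}w_j=\sum_{j\in J'}w_j$ for two different sets $J,J'$, say with $i\in J\setminus J'$. Then $w-w_i$ and $w+w_i$ are both exponents of $f^k$. By \eqref{eq:height}, the exponent of $\Gamma$ just after this bend is a midpoint, and Lemma~\ref{lem:persist}(2) again gives a contradiction.
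\end{proof}

\subsection{Proof of valuative independence}

\begin{lem}\label{lem:extreme}
If $H\in\widehat A$ and $\val_v(H)$ is finite, then $\val_v(H)$ is the infimum of $e\cdot v$ over those exponents $e$ of $H$ that are not midpoints of $H$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. The function $u\mapsto u\cdot v+\epsilon\deg u$ has finite sublevel sets on $\supp H$, so it attains its minimum on a finite set. A vertex $e$ of the convex hull of that set is not a midpoint of $H$. For every $u\in\supp H$ we have $e\cdot v\leq u\cdot v+\epsilon\deg u$. Now fix $u$ and let $\epsilon\to0$.
\end{proof}

\begin{thm}[Valuative independence]\label{thm:VIT}
Let $p$ be generic, and let $\varphi=\sum_uc_u\vartheta_{u,p}$, where finitely many $c_u\in\C$ are nonzero in each degree. For any real $v$ such that $\inf_{c_u\neq0}\val_v(\vartheta_{u,p})$ is finite, this infimum equals $\val_v(\varphi)$.
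\end{thm}

\begin{proof}
Put $G=\sum_{c_u\neq0}\vartheta_u$. By positivity, the infimum is $\val_v(G_p)$, and $\supp\varphi\subset\supp G_p$. By Theorem~\ref{thm:single}(1), an exponent of $G_p$ that is not a midpoint occurs in just one summand, so it lies in $\supp\varphi$. Apply Lemma~\ref{lem:extreme}.
\end{proof}

The coefficient-free statement follows at once.

\begin{cor}
Let $I\subset M$ be finite, and suppose that $\vartheta_{m,p}$ is a Laurent polynomial for each $m\in I$. Let $\bar\vartheta_m$ be its value at $y=1$. Then $\val_n(\sum_{m\in I}c_m\bar\vartheta_m)=\min_{m\in I}\val_n(\bar\vartheta_m)$ for all $c_m\in\C^\times$ and $n\in N_\R$.
\end{cor}

\begin{proof}
It is enough to see that each vertex $e$ of the convex hull of $\bigcup_m\supp\bar\vartheta_m$ occurs in only one $\bar\vartheta_m$. Suppose that $x^e$ has nonzero coefficients $c(y)$ in $\vartheta_{m,p}$ and $c'(y)$ in $\vartheta_{m',p}$, with $m\neq m'$. Then $x^e$ cancels in $c'\vartheta_{m,p}-c\vartheta_{m',p}$. This contradicts Theorem~\ref{thm:VIT} for a linear function that is minimized only at $e$.
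\end{proof}

\section{Seed data and $F$-series}\label{sec:seed}

\subsection{Seed data}
We follow \cite[\S4]{CMMM}. A \textbf{seed datum} $(P,Q)$ consists of linear maps $P:\Z^r\to M$ and $Q:\Z^r\to N$, with all $Qe_i\neq0$, and a matrix $D=\diag(d_1,\dots,d_r)$ with $d_i\in\Q_{>0}$. Put
\[
P^\bullet=PD,\qquad Q^\bullet=QD^{-1},\qquad L=D^{-1}\Z^r,\qquad \pi=(Q^\bullet)^\top:M\to L,\qquad \Omega=\pi P.
\]
The matrix $\Omega$, which is called $B^\bullet$ in \cite{CMMM}, is required to be skew-symmetric. With $\sC=\N^r$, let $\fD^{(P,Q)}$ be the consistent diagram obtained by adding outgoing walls to the \textbf{initial walls}
\[
\big((Qe_i)^\perp,\ 1+x^{Pe_i}y^{e_i},\ Qe_i\big),\qquad i=1,\dots,r.
\]

Let $C^\pm=\pm\R_{>0}^r$. We write $\vartheta^{(P,Q)}_{m,\pm}$ for $\vartheta_{m,p}$ with $\pi p\in C^\pm$. If there is no such $p$, one first replaces $M,P,Q,m$ by $M\oplus\Z^r$, $(P,0)$, $(Q,\Id)$, $(m,0)$, as in \cite[\S4.4]{CMMM}. This leaves $D$, $\Omega$ and $\pi m$ unchanged. In Theorem~\ref{thm:main}(2), $\vartheta_m$ means $\vartheta^{(P,Q)}_{m,+}$.

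\subsection{The standard diagram}
The maps $\Omega:\Z^r\to L$ and $D:\Z^r\to D\Z^r$ form a seed datum with $\pi=\Id$. Its diagram $\fD_\Omega$ lies in $\R^r$. It is the principal-coefficient diagram of \cite{GHKK}, with the frozen directions (under which all walls are invariant) divided out.

\begin{thm}[{\cite[Thms.~1.12 and 1.13]{GHKK}}]\label{thm:GHKK}
The diagram $\fD_\Omega$ exists, and it can be chosen so that every wall has the form
\begin{equation}\label{eq:wall}
(W,\ 1+x^{\Omega v}y^v,\ \nu),\qquad v\in\N^r\setminus\{0\},\quad \nu\in D\Z^r\cap\Q_{>0}v.
\end{equation}
\end{thm}

Here the multiplicity of a wall is absorbed into $\nu$. For $g\in L$ and generic $p\in\R^r$, define the \textbf{$F$-series} $F_{g,p}\in\N[[y_1,\dots,y_r]]$ by setting $x=1$ in the theta function $\vartheta_{g,p}$ of $\fD_\Omega$. Nothing is lost, since $y^v$ always appears together with $x^{g+\Omega v}$. No wall meets $C^\pm$, so we may write $F_g^\pm$ for $F_{g,p}$ with $p\in C^\pm$. For $h\in\R^r$, the valuation $\val_h$ of a series in $y$ is the infimum of $h\cdot v$ over its terms $y^v$.

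Let $\check F$ denote the $F$-series of $\fD_{-\Omega}$, with the same $D$. The map $-\Id$ carries $\fD_\Omega$ and its broken lines to $\fD_{-\Omega}$ and its broken lines. Hence
\begin{equation}\label{eq:neg}
\check F^\pm_g=F^\mp_{-g}.
\end{equation}

\begin{lem}\label{lem:pullback}
For any seed datum, $\fD^{(P,Q)}$ can be chosen so that all its functions are binomials $1+x^{Pv}y^v$. Moreover,
\[
\vartheta^{(P,Q)}_{m,\pm}=x^m\,F^\pm_{\pi m}(x^{Pe_1}y_1,\dots,x^{Pe_r}y_r).
\]
\end{lem}

\begin{proof}
To a wall \eqref{eq:wall} associate the triple $(\pi^{-1}W,\,1+x^{Pv}y^v,\,Q^\bullet\nu)$. Initial walls give initial walls. Outgoing walls give outgoing triples, because $\pi Pv=\Omega v$. For fixed $m$, the substitution $x^{\pi m+\Omega w}y^w\mapsto x^{m+Pw}y^w$ intertwines the two crossings, because $(\pi m+\Omega w)\cdot\nu=(m+Pw)\cdot Q^\bullet\nu$. If $\pi:M_\R\to\R^r$ is onto, the triples therefore form a consistent diagram, which is $\fD^{(P,Q)}$ by Theorem~\ref{thm:unique}. In that case $\pi$ matches its broken lines with ends $(m,p)$ to those of $\fD_\Omega$ with ends $(\pi m,\pi p)$, and we are done.

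In general we perturb and take the asymptotic diagram, a standard device \cite{GPS}. Fix a generic $\xi\in\R^r$ and put $\pi_\epsilon=\pi+\epsilon\xi$ for general $\epsilon>0$. If a rational subspace $V$ meets the image of $\pi_\epsilon$, then the rational subspace $V+\im\pi$ contains $\xi$, so it is $\R^r$. Thus $\pi_\epsilon$ is transverse to every rational subspace. As before, the supports $\pi_\epsilon^{-1}W$ give a consistent diagram, now with affine walls, whose broken lines match those of $\fD_\Omega$.

Each nonempty support $\pi_\epsilon^{-1}W=\epsilon\,\pi_1^{-1}W$ is within Hausdorff distance $O(\epsilon)$ of its recession cone $\pi^{-1}W$. Let $\fD_0$ consist of the triples whose supports arise as such limits and have codimension one. Fix an order. Consider a general loop, or one of the finitely many paths traced backwards from a generic $p$ with any possible final exponent and choice of bends. Each of its segments either meets a given limit cone transversally in the interior of a wall of $\fD_0$, or stays at positive distance from it. So the same walls are met for small $\epsilon$ as in the limit, except that parallel walls may be crossed in succession instead of at once. This affects neither path-ordered products nor sums over broken lines. Hence $\fD_0$ is consistent, so it is $\fD^{(P,Q)}$. The formula follows, since $\pi p\in C^\pm$ implies $\pi_\epsilon p\in C^\pm$ for small $\epsilon$.
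\end{proof}

In particular $\fD^{(P,Q)}$ is positive, so Theorem~\ref{thm:VIT} proves Theorem~\ref{thm:main}(1).

\subsection{Mirror duals}\label{sub:mirror}
The three duals of \cite[\S4.5]{CMMM}, defined when all $Pe_i\neq0$, are as follows.
\[
\begin{array}{l|c|c|c}
 & \text{seed datum} & \text{diagonal matrix} & \vartheta_n^\vee\\ \hline
\text{chiral} & (Q^\bullet,P^\bullet) & D & \vartheta_{n,+},\ n\in N^\bullet\\
\text{chiral-Langlands} & (Q,P) & D^{-1} & \vartheta_{n,+},\ n\in N\\
\text{Langlands} & (Q,-P) & D^{-1} & \vartheta_{n,-},\ n\in N
\end{array}
\]
Here $N^\bullet\subset N_\Q$ is a full lattice that contains the image of $Q^\bullet$ and whose dual contains the image of $P^\bullet$. Passing from $(Q,P)$ to $(Q,-P)$ negates both the map $\pi$ and the matrix $\Omega$ of that datum. So by Lemma~\ref{lem:pullback} and \eqref{eq:neg}, the last two rows give the same series $\vartheta_n^\vee$.

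For the chiral dual, $\pi$ is replaced by $P^\top$, and $\Omega$ by $P^\top Q^\bullet=-\Omega$. Put $g=\pi m$ and $h=P^\top n$. Both lie in $L$ when $m\in M$ and $n\in N^\bullet$. Lemma~\ref{lem:pullback} gives
\begin{equation}\label{eq:reduce}
\val_n\big(\vartheta^{(P,Q)}_{m,+}\big)=m\cdot n+\val_h(F_g^+),\qquad
\val_m\big(\vartheta^{(Q^\bullet,P^\bullet)}_{n,+}\big)=m\cdot n+\val_g(\check F_h^+).
\end{equation}

\section{Time inversion and the proof of theta reciprocity}\label{sec:TR}

Until \S\ref{sub:Langlands} we work in $\fD_\Omega$.

\subsection{Inverting a broken line}
We first describe broken lines in a way that allows any endpoint. Let $g\in L$ and $p\in\R^r$. Given times $s_1>\dots>s_\ell>0$ and nonzero vectors $v_1,\dots,v_\ell\in\N^r$, put
\begin{equation}\label{eq:route}
\gamma(s)=p+sg+\sum_i\min(s,s_i)\,\Omega v_i\qquad(s\geq0).
\end{equation}
With $s_0=\infty$ and $s_{\ell+1}=0$, we have $\gamma(s)=a_j+sb_j$ between $s_{j+1}$ and $s_j$, where
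\[
a_j=p+\sum_{i>j}s_i\,\Omega v_i,\qquad b_j=g+\sum_{i\leq j}\Omega v_i.
\]
We call these data a \textbf{route} with ends $(g,p)$ and \textbf{weight} $\sum_jv_j$ if the following holds for each $j$. There are finitely many walls \eqref{eq:wall} in $v_j^\perp$, each containing $\gamma(s_j)$ in its relative interior, such that $y^{v_j}$ is a term of the product over these walls
\begin{equation}\label{eq:allowed}
\prod(1+y^v)^{|b_j\cdot\nu|}.
\end{equation}
This forces $b_j\cdot v_j\neq0$. Since $v_j\cdot\Omega v_j=0$, we may equally use $b_{j-1}$ in \eqref{eq:allowed}.

When $p$ is generic, routes are the same as broken lines $\Gamma(t)=\gamma(-t)$. Indeed, only finitely many walls contribute to a given bend, and by positivity further walls cannot remove a term from \eqref{eq:allowed}. So $\supp F_{g,p}$ is the set of weights of routes with ends $(g,p)$.

For any route, the condition $\gamma(s_j)\in v_j^\perp$ reads
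\begin{equation}\label{eq:times}
a_j\cdot v_j=-s_j\,(b_j\cdot v_j).
\end{equation}
These equations determine $s_\ell,\dots,s_1$ in turn as rational linear functions of $p$. The remaining conditions are open. Thus \emph{the endpoint of a route can be moved to any nearby point without changing $g$ or the $v_j$}. The times $s_j$ are rational if $p$ is.

\begin{prop}[Time inversion]\label{prop:invert}
Every route with ends $(g,p)$ satisfies
\begin{equation}\label{eq:momentum}
p\cdot\sum_jv_j+g\cdot\sum_js_jv_j=0.
\end{equation}
Suppose that $p$ is rational, and let $k\geq1$ be an integer with $kp\in L$ and all $ks_j\in\Z$. Then $\gamma^\dagger(s)=ks\,\gamma\big(\tfrac1{ks}\big)$ is a route with ends $(kp,g)$ and weight $k\sum_js_jv_j$.
\end{prop}

\begin{proof}
Sum the equations $\gamma(s_j)\cdot v_j=0$, using \eqref{eq:route}. The double sum $\sum_{i,j}\min(s_i,s_j)\,v_j\cdot\Omega v_i$ vanishes by skew-symmetry, and what remains is \eqref{eq:momentum}. Next,
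\[
\gamma^\dagger(s)=g+s(kp)+\sum_i\min\Big(s,\frac1{ks_i}\Big)\,\Omega(ks_iv_i).
\]
This has the form \eqref{eq:route}, with times $1/(ks_j)$ and vectors $ks_jv_j$ taken in reverse order. At time $1/(ks_j)$ the path is at $\gamma(s_j)/s_j$, which lies in the relative interiors of the same cones as $\gamma(s_j)$. The adjacent velocities are $ka_j$ and $ka_{j-1}$. By \eqref{eq:times}, $|ka_j\cdot\nu|=ks_j\,|b_j\cdot\nu|$ for each of these walls. So the product \eqref{eq:allowed} for $\gamma^\dagger$ is the $(ks_j)$th power of the one for $\gamma$, and it has $y^{ks_jv_j}$ as a term.
\end{proof}

\begin{eg}
Take $D=\Id$ and $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. There is a route with $g=(0,-1)$ and $p=(1,1)$ that picks up $y_2$ at $(-1,0)$ and then $y_1$ at $(0,1)$, with times $s_1=2$ and $s_2=1$. Its inverse has initial exponent $(1,1)$, picks up $y_1$ at $(0,1)$ and then $y_2^2$ at $(-\frac12,0)$, and ends at $(0,-1)$.
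\end{eg}

\subsection{Moving the basepoint and the index}
Two lemmas relate routes to the series $F^\pm$.

\begin{lem}\label{lem:base}
Fix $g\in L$, $a\in\R^r$, an order $K$ and a sign. For all generic $q$ in a neighborhood of $a$, the truncations of $F_g^\pm$ and $F_{g,q}$ to order $K$ have the same valuation $\val_{\mp a}$.
\end{lem}

\begin{proof}
We treat the upper sign; the other is symmetric. Choose the neighborhood so that $v\cdot a>0$ implies $v\cdot q>0$, for each of the finitely many $v\in\N^r$ of degree at most $K$. A general segment from $q$ to $C^+$ crosses only walls with $v\cdot q<0$. Those that matter to order $K$ therefore have $-a\cdot v\geq0$. Crossing such a wall in either direction multiplies each monomial by an integer power of $1+y^v$, so it cannot lower $\val_{-a}$. Since this holds in both directions, the valuation is unchanged.
\end{proof}

\begin{lem}\label{lem:index}
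If $p\in L$, $\mu\in L\cap C^-$ and $k\geq1$, then $\supp F^-_{kp+\mu}\subset\supp\,(F_p^-)^k$.
\end{lem}

\begin{proof}
First, $F^-_\mu=1$ (cf.~\cite[Prop.~3.8]{GHKK}): if a route with both ends in $C^-$ had a bend, both terms of \eqref{eq:momentum} would be negative. Now $G=\vartheta_p^k\vartheta_\mu$ is universally positive, and it has the term $x^{kp+\mu}$ at every generic point. By Lemma~\ref{lem:persist}(1), the final exponent of any broken line with ends $(kp+\mu,q)$ is an exponent of $G_q$. Take $q\in C^-$.
\end{proof}

\subsection{Proof of theta reciprocity}

\begin{thm}\label{thm:F}
For all $g,h\in L$, we have $\val_h(F_g^+)=\val_g(\check F_h^+)$ in $\Q\cup\{-\infty\}$.
\end{thm}

\begin{proof}
Replacing $\Omega$ by $-\Omega$ exchanges the two sides, so it is enough to prove one inequality. Put $p=-h$, so that $\check F_h^+=F_p^-$ by \eqref{eq:neg}. Let $c$ be any real number with $\val_{-p}(F_g^+)<c$. We show that $\val_g(F_p^-)<c$.

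Choose an exponent $v_0$ of $F_g^+$ with $-p\cdot v_0<c$, and then a generic $q\in p+C^-$ with $-q\cdot v_0<c$. By Lemma~\ref{lem:base} with $a=q$ and $K=\deg v_0$, there is a route with ends $(g,q)$ whose weight $v$ satisfies $-q\cdot v<c$. Move its endpoint $q$ slightly so that it becomes rational, keeping $q\in p+C^-$ and $-q\cdot v<c$.

Proposition~\ref{prop:invert} now gives an integer $k\geq1$ and a route with ends $(kq,g)$ whose weight $w$ satisfies
\[
g\cdot w=-kq\cdot v<kc.
\]
Moving the endpoint of this route shows that $w$ is an exponent of $F_{kq,g'}$ for all generic $g'$ near $g$. By Lemma~\ref{lem:base} with $a=g$ and $K=\deg w$, we get $\val_g(F^-_{kq})<kc$. Finally, $kq=kp+\mu$ with $\mu\in L\cap C^-$, so Lemma~\ref{lem:index} gives
\[
k\val_g(F_p^-)\leq\val_g(F^-_{kq})<kc.\qedhere
\]
\end{proof}

Together with \eqref{eq:reduce}, this proves Theorem~\ref{thm:main}(2) for the chiral dual.

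\begin{rem}
Theorem~\ref{thm:F} implies that $\val_h(F^+_{kg})=k\val_h(F_g^+)$ for all $k\geq1$ and all rational $h$. So reciprocity extends to the rational labels of \cite[Claim~4.16]{CMMM} by clearing denominators.
\end{rem}

\subsection{Langlands dual pairs}\label{sub:Langlands}
By \S\ref{sub:mirror}, the following completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Suppose that $D$ and $\Omega$ are integral. If $m\in M$, $n\in N$ and $\val_n(\vartheta^{(P,Q)}_{m,+})$ is finite, then it equals $\val_m(\vartheta^{(Q,P)}_{n,+})$.
\end{prop}

\begin{proof}
Put $g=\pi m$ and $h=P^\top n\in\Z^r\subset L$. We compare three seed data whose lattices are both $\Z^r$. The first is $(-\Omega,D)$, with diagonal matrix $D$. The second is $(-\Omega D,\Id)$, with diagonal matrix $D^{-1}$; we rename its coefficient variables $y_i^{d_i}$. The third has indices $(i,j)$ with $1\leq j\leq d_i$, maps $e_{ij}\mapsto-\Omega e_i$ and $e_{ij}\mapsto e_i$, and diagonal matrix $\Id$. With $T_i=x^{-\Omega e_i}$, their initial walls on $e_i^\perp$ act by \eqref{eq:cross} with $f$ equal to
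\[
(1+T_iy_i)^{d_i},\qquad 1+(T_iy_i)^{d_i},\qquad \prod_j(1+T_iy_{ij}),
\]
respectively. Let $H_1,H_2,H_3$ be their theta functions $\vartheta_{h,+}$ at $x=1$.

By Lemma~\ref{lem:pullback}, $H_1=\check F_h^+$. The second datum has the same matrices $D^{-1}$ and $-D\Omega D$ as $(Q,P)$, and the labels $h$ and $n$ have the same image $Dh$ under the respective maps $\pi$. So the two theta functions have the same $F$-series. A term $y^v$ of it gives the exponent $Dv$ of $H_2$ and the $x$-exponent $n+Qv$ of $\vartheta^{(Q,P)}_{n,+}$. Since $m\cdot Qv=g\cdot Dv$, we obtain
\[
\val_m\big(\vartheta^{(Q,P)}_{n,+}\big)=m\cdot n+\val_g(H_2).
\]
By the first formula of \eqref{eq:reduce} and Theorem~\ref{thm:F}, $\val_n(\vartheta^{(P,Q)}_{m,+})=m\cdot n+\val_g(H_1)$. So $\val_g(H_1)$ is finite, and we must show that it equals $\val_g(H_2)$.

Factor $1+T^{d_i}=\prod_j(1+\zeta_{ij}T)$ with $\zeta_{ij}\in\C^\times$. The substitutions $y_{ij}=y_i$ and $y_{ij}=\zeta_{ij}y_i$ take the initial walls of the third diagram to those of the first and second. They preserve consistency and outgoing walls, and they commute with summing over broken lines. By Theorem~\ref{thm:unique}, they take $H_3$ to $H_1$ and to $H_2$.

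Since $H_3$ is positive, $\supp H_2\subset\supp H_1$. An exponent of $H_1$ that is not a midpoint has coefficient $1$, by Theorem~\ref{thm:single}. It therefore comes from a single term of $H_3$, and so it survives in $H_2$. Lemma~\ref{lem:extreme} now gives $\val_g(H_1)=\val_g(H_2)$.
\end{proof}

\end{document}
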